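# Representing countable refinement monoids as graph monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which commutative monoids are graph monoids, with no hypothesis of finite generation, prime generation or tameness. A countable monoid is a graph monoid if and only if it is a conical unperforated refinement monoid, every failure of cancellation is witnessed by a finite sum of primes, and the Grothendieck groups of its order-ideals satisfy one condition over $\mathbb Z$ and one modulo each prime number. This extends the theorem of Ara and Pardo on finitely generated monoids and solves a problem of Ara, Bosa, Cantier, Pardo and Vilalta. We also determine the monoids of graphs with Condition (K).

## 1. Introduction

For a ring $A$, let $\mathcal V(A)$ be the monoid of isomorphism classes of finitely generated projective $A$-modules. If $A$ is von Neumann regular, or a C\*-algebra of real rank zero, then $\mathcal V(A)$ is a conical refinement monoid [AGOP]. The realization problem asks whether every countable conical refinement monoid arises in this way. Many of the known positive answers come from graphs. The monoid $M(E)$ of a row-finite graph $E$ is the $\mathcal V$-monoid of its Leavitt path algebra and of its C\*-algebra [AMP], and also of a regular algebra:

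**Theorem 1.1** ([AB, Theorems 4.2 and 4.4]). *Over any field, the monoid of a countable row-finite graph is the $\mathcal V$-monoid of a von Neumann regular algebra, possibly without unit.*

One would therefore like to recognize graph monoids intrinsically. This has been achieved within three classes of countable conical refinement monoids.

1. A cancellative one is a graph monoid exactly when it is unperforated. This follows from the theorem of Grillet and Effros–Handelman–Shen [Gr, EHS]; see also [Dr].
2. A finitely generated one is a graph monoid exactly when a certain map at each free prime is an "almost isomorphism". This is due to Ara and Pardo [AP2, Theorem 5.6], after the antisymmetric case was settled in [APW].
3. A regular one is a graph monoid exactly when it is primely generated. This is a recent theorem of Ara, Bosa, Cantier, Pardo and Vilalta [ABCPV].

Related results on the range of K-theoretic invariants appear in [Sz, EKTW, ABK]. Separated graphs have since been used to realize by regular rings all finitely generated conical refinement monoids [ABP] and all countable super adaptable monoids [ABCPV]. The description of graph monoids themselves remained open. It was asked for in [AP2, Section 6], and again in [ABCPV, Chapter 8], within the class of tame monoids, that is, direct limits of finitely generated refinement monoids.

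We solve this problem without assuming tameness. By Theorem 5.2, a countable monoid $M$ is a graph monoid if and only if it satisfies the following conditions.

- **(G1)** $M$ is a conical unperforated refinement monoid.
- **(G2)** Whenever $x+a=x+b$, there is a finite, possibly empty, sum of primes $s\le x$ with $s+a=s+b$.
- **(G3)** For $d=0$ and for each prime number $d$, the relations $h=dg$ between Grothendieck groups of order-ideals are accounted for by finitely many free primes, in the precise sense of Definition 5.1.

If there is no infinite descending chain of free primes, (G3) reduces to a test at each free prime separately (Theorem 5.8). In general it does not, and no value of $d$ can be omitted. The graphs with Condition (K) are described by (G1) and the version of (G2) with regular primes (Theorem 4.2).

The proof cannot proceed by induction on primes, as in [AP2], since primes may be scarce or may form descending chains. Instead we cover $M$ by the monoid of a generic Bratteli diagram and show that all remaining relations occur at primes. A graph can impose arbitrarily many relations at a regular prime, but only one at a free prime. The role of (G3) is to let us choose these single relations so that together they suffice.

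Section 2 collects preliminaries. Section 3 constructs the cover, and Section 4 turns it into a graph. The main theorem is proved in Section 5. Section 6 contains examples and the extension to uncountable row-finite graphs.

## 2. Preliminaries

### 2.1. Basics on commutative monoids

All monoids are commutative, $\mathbb Z^+=\{0,1,2,\dots\}$, and $x\le y$ means that $x+z=y$ for some $z$. A monoid is *conical* if $x+y=0$ forces $x=y=0$. It is *unperforated* if $nx\le ny$ with $n\ge1$ forces $x\le y$. It is a *refinement monoid* if, whenever $a_1+a_2=b_1+b_2$, there is a matrix $(c_{ij})$ with row sums $a_i$ and column sums $b_j$. Refinement implies *Riesz decomposition*: an element below $y_1+\dots+y_n$ is a sum of elements $x_i\le y_i$.

An *order-ideal* is a submonoid closed under taking summands. In a refinement monoid, sums of order-ideals are order-ideals. The order-ideal generated by $x$ is denoted by $I_x$. Such an ideal is *principal*, and $x$ is an *order-unit* of it.

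We write $G(I)$ for the Grothendieck group of $I$. If $J\subseteq K$, the natural map $G(J)\to G(K)$ need not be injective. An equation holds *in* $G(K)$ if it holds after applying the natural maps.

Unperforated refinement monoids are separative ([Ch, Theorem 1]; see [AG]). We use two standard consequences ([AGOP, Lemma 2.1], [AP2, §2.1]).

- **(Sep)** If $a+c=b+c$ and $c\in I_a\cap I_b$, then $a=b$. In particular, two order-units of $I$ with the same class in $G(I)$ are equal.
- **(Grp)** If $2x\le x$, the order-units of $I_x$ form a group.

### 2.2. Prime elements

Let $M$ satisfy (G1). A nonzero element $p$ is *prime* if $p\le a+b$ implies $p\le a$ or $p\le b$. Then $p\in I_x$ if and only if $p\le x$, and if $p$ lies in a sum of order-ideals, it lies in one of them. Put
$$J_p=\{x\in I_p:p\not\le x\},\qquad N_p=\ker\big(G(J_p)\to G(I_p)\big).$$
The set $J_p$ is an order-ideal. When we count primes or use them as indices, we identify primes generating the same order-ideal. We write $q<p$ for $q\in J_p$. A prime is *regular* if $2p\le p$, and *free* otherwise.

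**Lemma 2.1.** *Let $p$ be a free prime. Then $p+u\le p$ for all $u\in J_p$. Each $x\in I_p$ has the form $mp+u$ with $u\in J_p$, and $m\in\mathbb Z^+$ is determined by $x$.*

*Proof.* Every element of $I_p$ is a sum of elements $y\le p$. Write $p=y+y'$. If $y\in J_p$, then $p\le y'$, so $p+y\le p$. Otherwise $y=p+t\le p$, and $t\in J_p$ because $p$ is free. This proves everything except uniqueness.

Suppose that $mp+u=m'p+u'$ with $m>m'$. Then $m'\ge1$ and $(m'+1)p\le m'p$. Hence $2m'p\le m'p$, and unperforation gives $2p\le p$, a contradiction. ∎

We call $m$ the *rank* of $x$. It extends to a homomorphism $\operatorname{rk}\colon G(I_p)\to\mathbb Z$.

**Definition 2.2.** A free prime $p$ is *cyclic* if $N_p$ is generated by the class of an order-unit of $J_p$.

For finitely generated $M$, this is the almost isomorphism condition of [AP2] at $p$.

### 2.3. Graph monoids

Graphs are directed and row-finite, and they are countable until Corollary 6.4. A *word* is an element of the free commutative monoid on the vertex set. If a vertex $v$ emits edges, let $\mathbf r(v)$ be the sum of their ranges, and put $\rho_v=\mathbf r(v)-v$. The *graph monoid* $M(E)$ is presented by the vertices and the relations $v=\mathbf r(v)$. We specify graphs by listing these relations.

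A *descendant* of a word is obtained by finitely many substitutions $v\mapsto\mathbf r(v)$. A vertex $v$ *connects to* $w$ if there is a path, possibly trivial, from $v$ to $w$; then $w\le v$ in $M(E)$. A set of vertices is *hereditary* if it contains all vertices to which its members connect. We use the following facts.

- **(E1)** $M(E)$ satisfies (G1), and its vertices are nonzero [AMP, Sections 4 and 6].
- **(E2)** Two nonzero words are equal in $M(E)$ if and only if they have a common descendant [AMP, Lemma 4.3].
- **(E3)** The order-ideal generated by a hereditary set $H$ is the monoid of the restriction of $E$ to $H$ [AP2, Lemma 2.18]. So its Grothendieck group is $\mathbb Z^{(H)}$ modulo the elements $\rho_v$, $v\in H$.

A strongly connected component is a *single cycle* if each of its vertices emits exactly one edge into it. *Condition (K)* says that no component is a single cycle.

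**Lemma 2.3.** *Let $v$ lie on a cycle of $E$, and let $C$ be its strongly connected component.*

*(a) $v$ is prime in $M(E)$, and a vertex $w$ satisfies $v\le w$ if and only if $w$ connects to $v$.*

*(b) If $C$ is not a single cycle, then $v$ is regular.*

*(c) If $C$ is a single cycle, then $v$ is cyclic, and $N_v$ is generated by the class of $a_C=\sum_{w\in C}\rho_w$.*

*Proof.* (a) If a word contains a vertex of $C$, so do all its descendants. By (E2), any word $\omega$ with $v\le\omega$ in $M(E)$ therefore contains a vertex that connects to $v$. Both assertions follow.

(b) Some $w\in C$ emits two edges into $C$, so $2v\le w\le v$.

(c) Let $H$ be the set of vertices to which $v$ connects. Both $H$ and $H'=H\setminus C$ are hereditary. By (E3), counting the vertices of $C$ in a word defines a homomorphism $I_v\to\mathbb Z^+$. Thus $v$ is free, and $J_v$ is generated by $H'$.

The element $a_C$ is the sum of the ranges of the edges leaving $C$, so it is an order-unit of $J_v$. A combination $\sum_{w\in H}c_w\rho_w$ lies in $\mathbb Z^{(H')}$ exactly when $c_w$ is constant on $C$. Hence $a_C$ generates $N_v$. ∎

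Let **(G2r)** denote condition (G2) with $s$ required to be a sum of regular primes.

**Proposition 2.4.** *Every graph monoid $M(E)$ satisfies (G2). If $E$ has Condition (K), then $M(E)$ satisfies (G2r).*

*Proof.* Represent $x,a,b$ by words. A derivation of $x+a=x+b$ uses the relations at finitely many vertices. Delete the edges emitted by all other vertices, obtaining a graph $E'$ with finitely many edges. The equality still holds in $M(E')$.

Repeatedly substituting for the non-sinks that lie on no cycle of $E'$, we get $x=s+t$ in $M(E')$. Here $s$ is a sum of vertices on cycles and $t$ is a sum of sinks. Sinks are never substituted, so by (E2) they cancel from equalities. Thus $s+a=s+b$ in $M(E')$, and hence in $M(E)$. Now apply Lemma 2.3. ∎

## 3. Covering by a dimension monoid

Throughout Sections 3 and 4, $M$ is a countable monoid satisfying (G1) and (G2). Let $\mathbb P_0$ be the set of regular primes if $M$ satisfies (G2r), and the set of all primes otherwise. For an order-ideal $K$, let $P_K$ be the order-ideal generated by $\mathbb P_0\cap K$.

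We construct a cover of $M$ with the same order-ideals. For semilattices, covers of this kind go back to Bergman; see [GW].

A *stage* is a finite set $X$ of generators with a labelling $\pi\colon X\to M\setminus\{0\}$, extended additively to $(\mathbb Z^+)^X$. A *subdivision* $X\to Y$ is a homomorphism $(\mathbb Z^+)^X\to(\mathbb Z^+)^Y$ commuting with $\pi$. It extends to $\mathbb Z^X\to\mathbb Z^Y$, and we keep the same name for an element and its image. In describing subdivisions, $[b]$ denotes a new generator with label $b$, with $[0]=0$. Generators that are not mentioned are kept.

For an order-ideal $K$ we define the following objects.

- $F_X(K)\subseteq\mathbb Z^X$ is the subgroup spanned by the generators with label in $K$.
- $R_X(K)$ is the kernel of the map $F_X(K)\to G(K)$ induced by $\pi$.
- $S_X(K)$ is the sum of the groups $R_X(I_p)$ over the regular primes $p\in K$.
- For a cyclic prime $p$, a *$p$-relator* is an element of $F_X(J_p)$ whose class in $G(J_p)$ generates $N_p$.
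- For $d\in\mathbb Z^+$, the set $A^d_X(K)$ consists of the elements $\sum_ic_iy_i+dw+s$. Here $c_i\in\mathbb Z$, $w\in R_X(K)$, $s\in S_X(K)$, and the $y_i$ are $p_i$-relators for finitely many distinct cyclic primes $p_i\in K$.

Subdivisions map each of these into its counterpart.

**Lemma 3.1.** *Let $\alpha,\beta\in(\mathbb Z^+)^X$ and $z\in\mathbb Z^X$, and let $p$ be a free prime. In each case there is a subdivision $X\to Y$ after which the conclusion holds.*

*(a) If $\pi\alpha\in I_{\pi\beta}$, then $\alpha\le n\beta$ for some $n$.*

*(b) If $\pi\alpha\in J_p$ and $p\le\pi\beta$, then $\alpha\le\beta$.*

*(c) If $z\in F_X(I_p)$ has rank zero, then $z\in F_Y(J_p)$.*

*(d) If $z\in R_X(K)$, then $z\in R_Y(P_K)$.*

*Proof.* We use one basic move. Let $\beta_0$ be a sum of distinct generators $y$, and let $x$ be another generator. Suppose that $\pi x=b+b'$ with $b\le\pi\beta_0$. By Riesz decomposition, $b=\sum_yb_y$ and $\pi y=b_y+b_y'$ for suitable elements $b_y,b'_y$. The move is
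$$x\mapsto\sum_y[b_y]+[b'],\qquad y\mapsto[b_y]+[b'_y],\tag{3.1}$$
with the same generator $[b_y]$ in both formulas. After it, $\beta_0$ is still a sum of distinct generators.

(a) Let $\beta_0$ be the sum of the generators occurring in $\beta$. Split each generator of $\alpha$ that does not occur in $\beta$ into new generators with labels $\le\pi\beta_0$. Apply (3.1), with $b'=0$, to each of these in turn. At the end, every generator of $\alpha$ occurs in $\beta$.

(b) Some generator $y$ of $\beta$ satisfies $p\le\pi y$, and it does not occur in $\alpha$. By Lemma 2.1, $\pi y=\pi\alpha+b$ for some $b$. Send $y$ to $\alpha+[b]$.

(c) Send each generator with label $mp+u\in I_p$, where $u\in J_p$, to $m[p]+[u]$, using one common generator $[p]$. The coefficient of $[p]$ in $z$ is then the rank of $z$.

(d) We run the induction of [Gr, EHS] modulo $P=P_K$. Write $z=\sum m_xx=z^+-z^-$, split into positive and negative parts. Since $z\in R_X(K)$, we have $\pi z^++c=\pi z^-+c$ for some $c\in K$. By (G2), or (G2r), we may take $c\in P$. It is therefore enough to achieve $z\in F_Y(P)$.

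Let $X'$ be the set of generators with label outside $P$. Let $m$ be the maximum of $|m_x|$ on $X'$, and suppose that $m>0$. Changing the sign of $z$ if necessary, choose $x\in X'$ with $m_x=m$. Let $\beta_0$ be the sum of the $y\in X'$ with $m_y<0$. Then
$$m\,\pi x\le\pi z^-+c\le m(\pi\beta_0+u)$$
for some $u\in P$. By unperforation and Riesz decomposition, $\pi x=b+b'$ with $b\le\pi\beta_0$ and $b'\in P$.

Apply (3.1). The coefficient of $[b_y]$ in $z$ is $m+m_y$, which lies in $[0,m)$. That of $[b'_y]$ is $m_y$, and $[b']$ has its label in $P$. So fewer generators with label outside $P$ have a coefficient of absolute value $m$, and none has a larger one. Induction on $m$ and on this number finishes the proof. ∎

Consider the following countable list of properties of a pair $z,z'\in\mathbb Z^X$, where $p$ ranges over free primes, $K$ over principal order-ideals, and $d$ over $\mathbb Z^+$:
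$$z\le nz'\text{ for some }n,\qquad z\le z',\qquad z\in F_X(J_p),\qquad z\in R_X(P_K),\qquad z\in A^d_X(K).$$
Each of them is preserved by subdivisions. By the usual diagonal enumeration, we can fix a sequence of subdivisions $X_1\to X_2\to\cdots$ such that every nonzero element of $M$ occurs as a label and the following holds.

> **Genericity.** For each $n$, each pair in $\mathbb Z^{X_n}$ and each listed property, there is $k\ge n$ such that, if some subdivision of $X_k$ gives the pair this property, then $X_k\to X_{k+1}$ does.

Let $D=\varinjlim(\mathbb Z^+)^{X_n}$. This is a cancellative monoid satisfying (G1), and it comes with a surjection $\pi\colon D\to M$. Put $D(K)=\pi^{-1}(K)$.

Passing to the limit gives subsets $F(K),R(K),S(K),A^d(K)$ of $G(D)$, as well as a notion of $p$-relator in $G(D)$. Thus $F(K)=D(K)-D(K)$, and there is an exact sequence
$$0\to R(K)\to F(K)\to G(K)\to0 .$$

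**Proposition 3.2.** *Let $x,y\in D$, and let $p$ be a free prime of $M$.*

*(a) If $\pi x\in I_{\pi y}$, then $x\in I_y$.*

*(b) If $x\in D(J_p)$ and $p\le\pi y$, then $x\le y$.*

*(c) Every element of rank zero in $F(I_p)$ lies in $F(J_p)$. Hence $R(I_p)\subseteq F(J_p)$ and $R(I_p)/R(J_p)\cong N_p$.*

*(d) $R(\sum_\lambda I_\lambda)=\sum_\lambda R(I_\lambda)$ for every family of order-ideals.*

*(e) $R(K)=\sum_{q\in\mathbb P_0\cap K}R(I_q)$ for every order-ideal $K$.*

*Proof.* Parts (a)–(c) follow from Lemma 3.1 and genericity.

For (d), note that $R$ commutes with directed unions, so it suffices to treat two ideals $I,I'$. By (a) and Riesz decomposition in $D$, we have $D(I+I')=D(I)+D(I')$. So any $z\in R(I+I')$ can be written as $(x+x')-(y+y')$, with $x,y\in D(I)$, $x',y'\in D(I')$ and $\pi x+\pi x'=\pi y+\pi y'$.

Let $(c_{ij})$ be a refinement of the last equality. Then $c_{12},c_{21}\in I\cap I'$. Let $w$ be a lift of $c_{12}$ to $D$ minus a lift of $c_{21}$. Then $x-y-w\in R(I)$ and $x'-y'+w\in R(I')$, and their sum is $z$.

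For (e), Lemma 3.1(d) and genericity give $R(K)=R(P_K)$ when $K$ is principal. Now use (d). ∎

By (c), if $y$ is a $p$-relator, then $R(I_p)=\mathbb Zy+R(J_p)$, and every element of $y+R(J_p)$ is again a $p$-relator.

**Lemma 3.3.** *Let $x\in D$, $I=I_{\pi x}$ and $w\in R(I)$. There is $x'\in D$ with $\pi x'=\pi x$ and $x'-x-w\in S(I)$.*

*Proof.* By Proposition 3.2(c),(e), we can write $w=s+\sum_{i=1}^k(u_i-v_i)$. Here $s\in S(I)$, the $p_i\in I$ are free primes, $u_i,v_i\in D(J_{p_i})$, and $u_i-v_i\in R(I_{p_i})$.

Proposition 3.2(b) gives $2kv_i\le x$ for each $i$, so $2\sum v_i\le x$ by unperforation. Hence $x'=x+w-s$ lies in $D(I)$ and satisfies $x\le2x'$. So $\pi x$ and $\pi x'$ are order-units of $I$ with the same class in $G(I)$. They are equal by (Sep). ∎

**Lemma 3.4.** *Let $K$ be principal, $d\in\mathbb Z^+$ and $z\in R(K)$. Suppose that for every $k$ and every representative $\sum m_xx\in R_{X_k}(K)$ of $z$, there are $w_x\in R(I_{\pi x})$ with $z+\sum m_xw_x\in A^d(K)$. Then $z\in A^d(K)$.*

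*Proof.* Represent $z$ in some $R_{X_n}(K)$. Let $k\ge n$ be given by genericity for the property $z\in A^d_X(K)$, and let $\sum m_xx$ be the image of the representative at stage $k$.

Lemma 3.3 gives a homomorphism $\theta\colon(\mathbb Z^+)^{X_k}\to D$ commuting with $\pi$, such that $\theta x-x-w_x\in S(K)$ whenever $m_x\ne0$. Then $\theta(\sum m_xx)\in A^d(K)$. For large $j$, the map $\theta$ factors through a subdivision $X_k\to X_j$ that sends $\sum m_xx$ into $A^d_{X_j}(K)$. By the choice of $k$, we get $z\in A^d(K)$. ∎

## 4. From relators to graphs

We now modify the Bratteli diagram of $D$ at the primes. The infinite components used at regular primes are a variant of the constructions in [Sz] and [AP2, Lemma 3.1].

**Proposition 4.1.** *Let $\Sigma$ be a set of cyclic primes, and let $y_p$ be a $p$-relator for each $p\in\Sigma$. Suppose that*
$$R(K)=S(K)+\sum_{p\in\Sigma\cap K}\mathbb Zy_p\qquad\text{for every principal }K.\tag{4.1}$$
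*Then $M$ is a graph monoid. If $\Sigma$ is empty, the graph can be chosen with Condition (K).*

*Proof.* **Step 1: preparation.** Let $p\in\Sigma$. Up to sign, every generator of $N_p$ is the class of an order-unit of $J_p$. So $\pm y_p=x+w$, where $x\in D$, $I_{\pi x}=J_p$ and $w\in R(J_p)$. By Lemma 3.3, we may replace $y_p$ in (4.1) by a $p$-relator $a_p\in D$ with $I_{\pi a_p}=J_p$. By Proposition 3.2(a), $a_p$ is an order-unit of $D(J_p)$.

Let $B$ be the acyclic graph on $V=\bigsqcup X_n$ whose relations equate each generator in $X_n$ with its image at stage $n+1$. Then $M(B)=D$. We fix a word on $V$ representing each $a_p$.

For a prime $p$, put $V_p=\{v\in V:I_{\pi v}=I_p\}$. These sets are pairwise disjoint. Every word $\omega$ on $V$ with $I_{\pi\omega}=I_p$ contains a vertex of $V_p$.

**Step 2: regular primes.** We perform the following operation for all regular primes $p$ at once. By (Grp), the order-units of $I_p$ form a group; let $e_p$ be its neutral element. List, with repetitions if necessary, the words $\omega_1,\omega_2,\dots$ on $V$ with $\pi\omega_n=e_p$. Add vertices $t_1,t_2,\dots$, all labelled $e_p$, with relations
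$$t_{2n}=t_{2n}+t_n,\qquad t_{2n-1}=t_{2n-1}+t_{2n}+t_{2n+1}+\omega_n\qquad(n\ge1).$$
Replace the relation at each $v\in V_p$ by $v=v+t_1$. Call the resulting graph $E_0$. All its relations hold in $M$ under $\pi$.

The vertices $t_n$ all connect to one another, and $2t_1\le t_1$ in $M(E_0)$. By (Grp), they lie in a subgroup of $M(E_0)$, with neutral element $e$, say. The first family of relations gives $t_n=e$ for all $n$. The second then gives $e=e+\omega_n$. Moreover, $\omega=\omega+e$ for every word $\omega$ on $V$ with $I_{\pi\omega}=I_p$.

Let $\omega,\omega'$ be two such words with $\pi\omega=\pi\omega'$. Choose a word $\omega''$ on $V$ with $\pi(\omega+\omega'')=e_p$. Then both $\omega+\omega''$ and $\omega'+\omega''$ occur in our list, so in $M(E_0)$ we have
$$\omega=\omega+e=\omega+e+\omega''+\omega'=\omega'+e=\omega'.\tag{4.2}$$
In particular, the relations of $B$ that we removed still hold. Also $t_n=e=\omega_1$. So $M(E_0)$ is a quotient of $D$.

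Since $B$ is acyclic, every cycle of $E_0$ meets one of the sets $V_p\cup\{t_1,t_2,\dots\}$. Each $v\in V_p$ occurs in some $\omega_n$, so this set lies in one strongly connected component, which is not a single cycle. Thus $E_0$ has Condition (K).

**Step 3: one cyclic prime.** Let $p\in\Sigma$. Let $E'$ be a graph on the vertices of $E_0$, and let $\sim'$ be its congruence on words. Assume that:

- the relations of $E'$ hold in $M$ under $\pi$;
- $\sim'$ contains the congruence of $E_0$;
- the vertices of $V_p$ have the same relations as in $B$.

Let $Y$ be a finite set of vertices. We claim that, by changing relations only at vertices of $V_p\setminus Y$, we can obtain a graph $E''$ whose congruence $\sim''$ is generated by $\sim'$ and the pairs $(v,v+a_p)$, $v\in V_p$. These pairs hold in $M$ by (Sep).

Every sufficiently late stage contains a vertex of $V_p$ of rank one. Choose such a vertex $v_p\notin Y$. For each other $v\in V_p\setminus Y$, Proposition 3.2(c) gives $v-\operatorname{rk}(v)v_p\in F(J_p)$. Since $a_p$ is an order-unit of $D(J_p)$, there are $k_v\ge0$ and a word $u_v$ on $V$ with $\pi u_v\in J_p$ such that
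$$v+k_va_p=\operatorname{rk}(v)v_p+u_v\quad\text{in }D.$$
Define $E''$ by the new relations
$$v_p=v_p+a_p,\qquad v=\operatorname{rk}(v)v_p+u_v\qquad(v\in V_p\setminus Y,\ v\ne v_p).$$
They follow from $\sim'$ and the given pairs.

For the converse, let $\omega$ be a word on $V$ with $\pi\omega\in I_p$. Substitute for the vertices of $V_p\cap Y$ until none remains, which is possible because $B$ is acyclic. Then use the new relations at the vertices other than $v_p$. We obtain
$$\omega\sim''\operatorname{rk}(\omega)v_p+u,\qquad\omega-\operatorname{rk}(\omega)v_p-u\in\mathbb Za_p\ \text{ in }G(D),$$
where $u$ is a word on $V$ with $\pi u\in J_p$. In particular, $v\sim''v+a_p$ for all $v\in V_p$.

Now apply this reduction to both sides of the old relation at a vertex of $V_p$. We get words $mv_p+u$ and $mv_p+u'$ with $m\ge1$, such that $u+ja_p=u'+j'a_p$ in $D$ for some $j,j'\ge0$. This equality can be derived in $E'$. Every word in the derivation has the same value in $J_p$, so the derivation uses only relations at vertices labelled in $J_p$. Those relations have not changed. Hence
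$$mv_p+u\sim''mv_p+u+ja_p\sim''mv_p+u'+j'a_p\sim''mv_p+u'.$$
So the old relations hold in $E''$, and the claim follows.

**Step 4: all cyclic primes.** Enumerate $\Sigma$ as $p_1,p_2,\dots$, and enumerate all pairs of words. We construct graphs $E_k$, with congruences $\sim_k$, and finite sets $\emptyset=Y_0\subseteq Y_1\subseteq\cdots$.

Obtain $E_k$ from $E_{k-1}$ by Step 3, applied to $p_k$ and $Y_{k-1}$. Then choose $Y_k$ so large that each of the first $k$ pairs that belongs to $\sim_k$ can be derived from the relations of $E_k$ at vertices of $Y_k$.

If $\Sigma$ is finite, let $E$ be the last graph. Otherwise, since each relation changes at most once, the $E_k$ have a row-finite limit $E$. The choice of the sets $Y_k$ ensures that the congruence of $E$ is $\bigcup_k\sim_k$. In both cases $\pi$ factors through surjections
$$D\to M(E)\to M.$$

**Step 5: injectivity.** Let $x,y\in D$ satisfy $\pi x=\pi y$, and put $K=I_{\pi x}$. Let $\overline D$ be the image of $D(K)$ in $M(E)$, and consider the induced homomorphism $F(K)\to G(\overline D)$.

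For a regular prime $p\in K$, each element of $R(I_p)$ is a difference $\omega-\omega'$ of words as in (4.2). So the homomorphism kills $S(K)$. By Step 3, it also kills $a_p$ for $p\in\Sigma\cap K$. By (4.1), it kills $x-y$.

Thus $x+u=y+u$ in $M(E)$ for some $u\in D(K)$. Proposition 3.2(a) gives $u\in I_x\cap I_y$. Applying (Sep) in $M(E)$, we get $x=y$ there. Therefore $M(E)\cong M$. ∎

The next theorem is the main result of this section.

**Theorem 4.2.** *A countable monoid is the monoid of a graph with Condition (K) if and only if it satisfies (G1) and (G2r).*

*Proof.* Necessity follows from (E1) and Proposition 2.4. Conversely, under (G2r), Proposition 3.2(e) says that $R(K)=S(K)$. Apply Proposition 4.1 with $\Sigma=\emptyset$. ∎

Since $C^*(E)$ has real rank zero exactly when $E$ has Condition (K) [Je], this determines the $\mathcal V$-monoids of the real rank zero C\*-algebras of countable row-finite graphs.

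**Remark 4.3.** Results (1) and (3) of the Introduction are special cases. A cancellative monoid satisfies (G2r) with $s=0$.

Now let $M$ be a conical refinement monoid with $2x\le x$ for all $x$. It is unperforated. If it is primely generated, it satisfies (G2r) with $s=x$. Conversely, applying (G2) to an equality $x+(x+u)=x$ gives a sum of primes $s=\sum p_i$ with $s\le x\le s$. Then $x=\sum(p_i+u_i)$ with $u_i\le p_i$, and each $p_i+u_i$ is prime.

## 5. Representing countable refinement monoids

We can now state the remaining condition precisely.

**Definition 5.1.** Let $M$ satisfy (G1), and let $d$ be zero or a prime number. Condition **(G3)$_d$** is the following.

> Let $J\subseteq K$ be order-ideals such that $J$ contains all regular primes of $K$. Let $h\in G(J)$ and $g\in G(K)$ satisfy $h=dg$ in $G(K)$, where $g=0$ if $d=0$. Then there are distinct cyclic primes $p_1,\dots,p_n\in K$ ($n\ge0$), generators $\alpha_i$ of $N_{p_i}$, and integers $c_i\notin d\mathbb Z$ with the following property. For $L=J+J_{p_1}+\dots+J_{p_n}$, some preimage $g'\in G(L)$ of $g$ satisfies
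> $$h=dg'+c_1\alpha_1+\dots+c_n\alpha_n\quad\text{in }G(L).$$

Condition **(G3)** means that (G3)$_d$ holds for all these $d$.

One can always arrange that no $p_i$ lies in $L$. Indeed, if $p_i\in L$, then $I_{p_i}$ is contained in $J$ or in some other $J_{p_j}$. Then $\alpha_i$ vanishes in $G(L)$, and $p_i$ can be dropped without changing $L$.

**Theorem 5.2.** *A countable commutative monoid is a graph monoid if and only if it satisfies (G1), (G2) and (G3).*

Tame conical refinement monoids satisfy (G1) [AG], so among the countable ones the graph monoids are characterized by (G2) and (G3). Primely generated conical refinement monoids satisfy (G1) [Br] and, trivially, (G2). For them (G3) is the only obstruction. Theorem 1.1 gives the following consequence.

**Corollary 5.3.** *A countable monoid satisfying (G1), (G2) and (G3) is the $\mathcal V$-monoid of a von Neumann regular algebra over any field.*

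We prove necessity first. The argument extends the computation of the connecting map in [AP2, Proposition 5.9], but uses no K-theory.

**Proposition 5.4.** *Every graph monoid $M(E)$ satisfies (G1), (G2) and (G3).*

*Proof.* By (E1) and Proposition 2.4, only (G3) remains. For an order-ideal $I$, let $H_I$ be the hereditary set of vertices lying in $I$.

Given $d,J,K,h,g$, choose lifts $\hat h\in\mathbb Z^{(H_J)}$ and $\hat g\in\mathbb Z^{(H_K)}$, with $\hat g=0$ if $d=0$. By (E3),
$$\hat h-d\hat g=\sum_{v\in T}c_v\rho_v\tag{5.1}$$
for a finite set $T\subseteq H_K$ of non-sinks. We can absorb the terms with $v\in H_J$ into $\hat h$, and those with $c_v\in d\mathbb Z$ into $\hat g$, without changing $h$ or $g$. So assume that there are no such terms, and put $c_v=0$ for $v\notin T$.

Call $v\in T$ *initial* if every vertex of $T$ that connects to $v$ lies in the strongly connected component of $v$. Every vertex of $T$ is reached from an initial one.

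Let $v$ be initial. Its coefficient on the left of (5.1) lies in $d\mathbb Z$. If $v$ were on no cycle, its coefficient on the right would be $-c_v\notin d\mathbb Z$. So $v$ is on a cycle. It is then a prime of $K$ outside $J$, and hence free. By Lemma 2.3, its component $C$ is a single cycle.

Comparing coefficients at the vertices of $C$ shows that $c_w$ is constant modulo $d$ on $C$. After adjusting $\hat g$ once more, we may assume that it is constant on $C$.

Let $C_1,\dots,C_n$ be the components obtained in this way, and let $c_i\notin d\mathbb Z$ be the corresponding constants. Choose $p_i\in C_i$. By Lemma 2.3, these are distinct cyclic primes, and the class $\alpha_i$ of $a_{C_i}$ generates $N_{p_i}$. Every vertex of $T$ outside $\bigcup C_i$ lies in some $J_{p_i}$.

With $L=J+\sum J_{p_i}$, equation (5.1) now says that $\hat h-d\hat g-\sum c_ia_{C_i}$ is a combination of the $\rho_w$ with $w\in H_L$. In particular, $\hat g\in\mathbb Z^{(H_L)}$. Its class $g'\in G(L)$ has the required properties. ∎

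For the converse, let $M$ be countable and satisfy (G1)–(G3), and use the cover of Section 3. We must find relators satisfying (4.1). We first lift (G3) to the cover.

**Lemma 5.5.** *Let $d$ be zero or a prime number, let $K$ be principal, and let $z=\sum m_xx\in R_{X_k}(K)$. Put $Z=\{x:m_x\notin d\mathbb Z\}$. There are distinct cyclic primes $p_i\in K$, $p_i$-relators $y_i$, and integers $c_i\notin d\mathbb Z$ such that*
$$z-\sum_ic_iy_i\in dR(K)+S(K)+\sum_{x\in Z}R(I_{\pi x})+\sum_iR(J_{p_i}).\tag{5.2}$$
*Moreover, no $p_i$ lies in any of the ideals $I_{\pi x}$ with $x\in Z$, or in any $J_{p_j}$.*

*Proof.* Let $J$ be generated by the regular primes of $K$ and the labels of the elements of $Z$. Write $z=\hat h-d\hat g$, where $\hat h=\sum_{x\in Z}m_xx$ and $\hat g\in F(K)$, with $\hat g=0$ if $d=0$.

Apply (G3)$_d$ to the classes of $\hat h$ and $\hat g$, arranging that no $p_i$ lies in $L$. Lift $\alpha_i$ to $y_i\in F(J_{p_i})$ and $g'$ to $\hat g'\in F(L)$. Then
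$$z-\sum c_iy_i=\Big(\hat h-d\hat g'-\sum c_iy_i\Big)+d(\hat g'-\hat g)\in R(L)+dR(K).$$
Now expand $R(L)$ by Proposition 3.2(d). ∎

A *selection* is a finite family $\sigma=(y_p)_{p\in T}$ of $p$-relators, indexed by a set $T$ of cyclic primes. Put
$$\sigma(K)=S(K)+\sum_{p\in T\cap K}\mathbb Zy_p.$$
Call $d\in\mathbb Z^+$ *good* if the following holds for every principal $K$, every $z\in R(K)$ and every selection $\sigma$: we can extend $\sigma$, adding only primes of $K$, to a selection $\tau$ with $z\in\tau(K)+dR(K)$.

Clearly $1$ is good. Applying the definition twice shows that a product of good numbers is good. The next lemma shows that earlier choices of relators never obstruct later ones.

**Lemma 5.6.** *If $A^d(K)=R(K)$ for every principal $K$, then $d$ is good.*

*Proof.* Let $\sigma=(y_p)_{p\in T}$. We use induction on $|T\cap K|$. If $T\cap K$ is empty, the hypothesis gives the extension directly.

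Otherwise, put $K'=\sum_{q\in T\cap K}J_q$. This ideal is principal, because each $q$ is cyclic. It contains no maximal member of $T\cap K$.

Write $z=\sum c_py'_p+dw+s$, as in the definition of $A^d(K)$, and treat each $p$ in this sum as follows.

- If $p\in K'$, then $y_p'\in R(K')$.
- If $p\in T$, then $y'_p\in\mathbb Zy_p+R(J_p)\subseteq\mathbb Zy_p+R(K')$.
- In all other cases, add $y'_p$ to the selection.

We obtain a selection $\sigma'$ with $z\in\sigma'(K)+dR(K)+R(K')$. No prime of $K'$ has been added, so $\sigma'$ involves fewer than $|T\cap K|$ primes of $K'$. Apply the induction hypothesis to $K'$, $\sigma'$ and the summand in $R(K')$. ∎

**Proposition 5.7.** *The monoid $M$ is a graph monoid.*

*Proof.* First let $d$ be a prime number. Let $K$ be principal, and let $z=\sum m_xx\in R_{X_k}(K)$. In (5.2), the integers $c_i$ and $m_x$, $x\in Z$, are invertible modulo $d$. So there are $w_i\in R(J_{p_i})$ and $w_x\in R(I_{\pi x})$ with
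$$z+\sum_{x\in Z}m_xw_x\in\sum_ic_i(y_i+w_i)+dR(K)+S(K).$$
Each $y_i+w_i$ is a $p_i$-relator, so the left side belongs to $A^d(K)$. Lemma 3.4 gives $A^d(K)=R(K)$, and Lemma 5.6 shows that $d$ is good. It follows that every positive integer is good.

Now let $d=0$, and take $K$ and $z$ as before. By Lemma 5.5,
$$z=\sum_ic_iy_i+\sum_{x\in Z}u_x+\sum_iu_i+s,$$
where $u_x\in R(I_{\pi x})$, $u_i\in R(J_{p_i})$ and $s\in S(K)$. The positive integers $|m_x|$ and $|c_i|$ are good. Starting from the empty selection and extending it repeatedly, we find one selection $\tau$ such that
$$u_x\in\tau(K)+m_xR(I_{\pi x}),\qquad u_i\in\tau(K)+c_iR(J_{p_i})$$
for all $x\in Z$ and all $i$.

This selection involves only primes from the ideals $I_{\pi x}$ and $J_{p_i}$. By Lemma 5.5, it therefore involves none of the $p_i$. Hence, for suitable $w_x\in R(I_{\pi x})$ and $w_i\in R(J_{p_i})$,
$$z+\sum_{x\in Z}m_xw_x\in\sum_ic_i(y_i+w_i)+\tau(K)\subseteq A^0(K).$$
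By Lemmas 3.4 and 5.6, the number $0$ is good.

Finally, enumerate the pairs $(K,z)$ with $K$ principal and $z\in R(K)$. Since $0$ is good, there is an increasing sequence of selections $\tau_n$ such that the $n$-th pair satisfies $z\in\tau_n(K)$. Their union satisfies (4.1), and Proposition 4.1 applies. ∎

Propositions 5.4 and 5.7 prove Theorem 5.2. Under a chain condition, the criterion becomes local at the free primes.

**Theorem 5.8.** *Let $M$ be a countable monoid satisfying (G1), with no infinite strictly descending chain of free primes. Then $M$ is a graph monoid if and only if it satisfies (G2) and every free prime $p$ is cyclic or has $N_p=0$.*

*Proof.* Let $M$ be a graph monoid, and let $p$ be a free prime that is not cyclic. Apply (G3)$_0$ to $J=J_p$, $K=I_p$ and $h\in N_p$. All cyclic primes of $K$ lie in $J$, so we may take $n=0$. Thus $h=0$.

Conversely, let $\Sigma$ be the set of all cyclic primes, and choose any $p$-relator $y_p$ for each $p\in\Sigma$. By Proposition 3.2(e), it suffices to verify (4.1) for $K=I_p$ with $p$ prime. This is trivial for regular $p$.

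If it fails for some free prime, take a minimal such $p$. By Proposition 3.2(c), $R(I_p)$ equals $\mathbb Zy_p+R(J_p)$ if $p$ is cyclic, and $R(J_p)$ otherwise. Also $R(J_p)=\sum_{q<p}R(I_q)$, and (4.1) holds for each of these $I_q$. So it holds for $I_p$, a contradiction. Now apply Proposition 4.1. ∎

As an application, we recover the theorem of Ara and Pardo.

**Corollary 5.9** ([AP2, Theorem 5.6]). *A finitely generated conical refinement monoid is a graph monoid if and only if all its free primes are cyclic.*

*Proof.* Such a monoid is primely generated and unperforated [Br], so it satisfies (G1) and (G2). It has finitely many primes up to our identification.

For a free prime $p$, the ideal $J_p$ has an order-unit $u$. By Lemma 2.1, $p+u+u'=p$ for some $u'\in J_p$. So the class of the order-unit $u+u'$ lies in $N_p$. Thus $N_p=0$ implies that $p$ is cyclic, and Theorem 5.8 applies. ∎

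## 6. Concluding remarks

We first show that (G2) and each of the conditions (G3)$_d$ are independent of the other conditions.

**Example 6.1.** The clopen subsets of the Cantor set, under union, satisfy (G1). The Grothendieck groups of all order-ideals vanish, so (G3) holds. The monoid has no primes and is not cancellative, so (G2) fails.

For the next two examples, let $W=\{mp_n:m,n\ge1\}$ be the semigroup in which $p_n+p_k=p_n$ whenever $k>n$.

**Example 6.2.** Let $M=\mathbb Q_{\ge0}\sqcup W$, with $w+q=w$ for $w\in W$ and $q\in\mathbb Q_{\ge0}$. This is a directed union of the primitive monoids of finite chains of free primes (see [AG]), so it satisfies (G1). It satisfies (G2) because rationals cancel and the elements of $W$ are sums of primes.

The order-ideals are $0$, $\mathbb Q_{\ge0}$ and the $I_{p_n}$, with Grothendieck groups $0$, $\mathbb Q$ and $\mathbb Zp_n$. Proper inclusions induce zero maps. Each $p_n$ is cyclic, with $J_{p_n}=I_{p_{n+1}}$ and $N_{p_n}=\mathbb Zp_{n+1}$.

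Let $d$ be a prime number. In checking (G3)$_d$ we may assume $J\ne K$, and then $g=0$. If $h$ is divisible by $d$ in $G(J)$, take $g'=h/d$ and no primes. Otherwise $J=I_{p_{n+1}}$ for some $n$, and the single prime $p_n$ works with $g'=0$.

However, (G3)$_0$ fails for $J=\mathbb Q_{\ge0}$, $K=I_{p_1}$ and $h=1$. At least one prime must be used. If $p_k$ is the largest one, the required equation reads $0=\pm c\,p_{k+1}$ in $\mathbb Zp_{k+1}$ with $c\ne0$.

**Example 6.3.** Fix a prime number $\ell$, and let $M=\{0\}\sqcup(W\times\mathbb Z/\ell)$. This is the monoid of the $I$-system on the chain of free primes $p_1>p_2>\cdots$ with groups $\mathbb Z/\ell$ and structure maps $(m,t)\mapsto t$. By [AP1], it is a primely generated conical refinement monoid, so it satisfies (G1) and (G2).

The nonzero order-ideals are the $I_{p_n}$, with $G(I_{p_n})=\mathbb Z\times\mathbb Z/\ell$. Proper inclusions between them induce $(m,t)\mapsto(0,t)$. Each $p_n$ is cyclic, with $N_{p_n}$ generated by $(1,0)$.

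Let $d\ne\ell$ and $J\ne K$. If $J=0$, then $g=0$ and there is nothing to prove. If $J=I_{p_{n+1}}$, then $g=(0,t)$ and $h=(c,dt)$ for some $c,t$. If $c=dc'$ with $c'\in\mathbb Z$, take $g'=(c',t)$ and no primes. Otherwise use $p_n$ and $g'=(0,t)$. So (G3)$_d$ holds.

However, (G3)$_\ell$ fails for $J=0$, $K=I_{p_1}$, $h=0$ and $g=(0,1)$. At least one prime must be used in order to lift $g$. The largest one gives an equation $0=\ell g'\pm(c,0)$, which forces $\ell\mid c$.

In the last two examples every free prime is cyclic, and yet the monoids are not graph monoids. So the chain condition in Theorem 5.8 cannot be removed, even for primely generated monoids.

Finally, Theorem 5.2 extends to graphs of any size.

**Corollary 6.4.** *A monoid $M$ is the monoid of a row-finite graph of arbitrary cardinality if and only if it satisfies (G1)–(G3) and all its principal order-ideals are countable.*

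*Proof.* In a row-finite graph, each vertex connects to countably many vertices. So principal order-ideals are countable, and the proof of Proposition 5.4 applies unchanged.

Conversely, by Riesz decomposition, the primes of an order-ideal are exactly the primes of $M$ lying in it. Hence (G1)–(G3) pass to order-ideals, and every $I_x$ is a graph monoid. By transfinite induction, taking unions at limit steps, it suffices to prove the following. If order-ideals $I$ and $I'$ are represented by graphs $E$ and $E'$, then $I+I'$ is represented by a graph containing $E$ as a hereditary subgraph.

Adjoin to $E$ the vertices of $E'$ whose values are not in $I$. In their relations, replace each vertex with value in $I$ by a word on $E^0$ with the same value. The resulting graph monoid $N$ maps onto $I+I'$. It is generated by the images of homomorphisms from $I$ and from $I'$ that agree on $I\cap I'$.

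Suppose that $a+a'=b+b'$ with $a,b\in I$ and $a',b'\in I'$. In a refinement of this equality, the off-diagonal entries lie in $I\cap I'$. So the equality also holds in $N$. Thus $N\cong I+I'$. ∎
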